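# Morita rigidity of tensor algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two C\*-correspondences are Morita equivalent if and only if their tensor algebras are strongly Morita equivalent in the sense of Blecher, Muhly and Paulsen. This settles the rigidity problem of Muhly and Solel, who proved the aperiodic case in 2000. The theorem holds for all subproduct systems over arbitrary C\*-algebras, and has an analogue for Hardy algebras. We also solve the isometric isomorphism problem in the same generality.

## 1. Introduction

A *subproduct system* over a C\*-algebra $A$ [SS, Vi] is a sequence $X=(X_n)_{n\ge0}$ of nondegenerate C\*-correspondences over $A$, with $X_0=A$. It carries an associative multiplication that extends the module actions and induces adjointable coisometries $X_m\otimes_A X_n\to X_{m+n}$. Its *tensor algebra* $\mathcal T^+(X)$ is the closed span of the left multiplication operators on $\mathcal F(X)=\bigoplus X_n$. When $X_n=E^{\otimes n}$, this is the tensor algebra of the correspondence $E$ [MS1].

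A *W\*-system* is defined in the same way over a von Neumann algebra, using self-dual modules, tensor products and sums, and normal left actions. The weak\* closure of its tensor algebra is the *Hardy algebra* $H^\infty(X)$.

An *isomorphism* of systems consists of a \*-isomorphism of the coefficient algebras and linear bijections of the fibres that preserve products and inner products. Systems $X$ over $A$ and $Y$ over $B$ are *Morita equivalent* if
$$X\cong Z\otimes Y\otimes Z^*:=(Z\otimes_BY_n\otimes_BZ^*)_n$$
for some $A$–$B$ equivalence bimodule $Z$. For correspondences $E,F$ this says $E\otimes Z\cong Z\otimes F$.

### Previous results

**Morita equivalence.** Morita equivalent correspondences have strongly Morita equivalent tensor algebras [MS2, EKK]. Ardila [Ar] proved the corresponding statement for Hardy algebras. Muhly and Solel [MS2] proved the converse for *aperiodic* correspondences. The general question is recorded as "Rigidity of SME" by Eleftherakis, Kakariadis and Katsoulis [EKK], who treat nondegenerate aperiodic correspondences.

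Under the stronger hypothesis of stable isomorphism, rigidity is known for graph algebras [DEG] and for algebras with special diagonals [KKL]. Most recently it was proved for semicrossed products of commutative C\*-algebras [KMWY].

**Isomorphism.** The tensor algebra was known to determine the system in the following principal cases:

- aperiodic correspondences [MS2];
- systems over $\mathbb C$ [DRS, HS];
- systems of stochastic matrices [DM] and weighted partial systems [Do];
- unital multivariable dynamical systems, for completely isometric isomorphisms, by Katsoulis and Ramsey [KR].

Hartz and Shalit [HS] call the problem for general coefficients a long-standing open problem, even when $X_n=E^{\otimes n}$. That special case is also mentioned as open in [KR].

### New results

**Theorem A.** *For subproduct systems $X,Y$ over arbitrary C\*-algebras $A,B$, the following are equivalent.*

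1. *$X$ and $Y$ are Morita equivalent.*
2. *$\mathcal T^+(X)$ and $\mathcal T^+(Y)$ are strongly Morita equivalent in the sense of* [BMP].
3. *$\mathcal T^+(X)$ and $\mathcal T^+(Y)$ are strongly $\Delta$-equivalent in the sense of* [El].

*If $A$ and $B$ are $\sigma$-unital, these are also equivalent to:*

4. *$\mathcal T^+(X)\otimes\mathbb K$ and $\mathcal T^+(Y)\otimes\mathbb K$ are isometrically isomorphic.*

*Likewise, two W\*-systems are Morita equivalent if and only if their Hardy algebras are weak\* Morita equivalent in the sense of* [BK].

**Theorem B.** *Two subproduct systems, or two W\*-systems, are isomorphic if and only if their tensor algebras are isometrically isomorphic. Every isometric isomorphism is a Möbius automorphism followed by the map induced by an isomorphism of systems. In particular, it is completely isometric. The same holds for weak\* continuous isometric isomorphisms of Hardy algebras.*

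The analogue of Theorem B for systems indexed by $\mathbb N^2$ is false [Gu]. We do not treat isomorphisms that are merely bounded.

### Method

We start from the idea of [KR]. The constant term $b$ of an isomorphism is a strict contraction, so a Möbius transformation moves it to $0$. Three new difficulties arise.

- In general $b$ lies only in a bidual, and $\|b\|=1$ can occur, already for $c_0\otimes A(\mathbb D)$. We use a pointwise form of strictness.
- A Möbius transformation need not preserve the relations of a subproduct system. Lemma 5 shows that the one we need does.
- A Morita context need not respect diagonals. We complete its linking algebra to a Hardy algebra in two ways, and use strictness again to prove that the completions coincide.

## 2. Preliminaries

Inner products are linear in the second variable. We write $[\,\cdot\,]$ for norm-closed span, and "normal" means weak\* continuous. We use standard facts from [BL]. In particular, a contractive homomorphism between C\*-algebras is a \*-homomorphism, and quotients of (dual) operator algebras by (weak\*) closed ideals are (dual) operator algebras. We also use the following; see [Pa] and [BL, §8.5].

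**(M1)** Bounded module maps between self-dual modules over a von Neumann algebra are adjointable and normal. A bounded module map on a weak\* dense submodule extends uniquely, with the same norm.

**(M2)** The bidual of a Hilbert $A$-module $G$ is a self-dual $A^{**}$-module. If $G$ is a weak\* dense Hilbert $A$-submodule of a self-dual $A^{**}$-module $N$, then $N=G^{**}$, because the normal extension of the inclusion preserves inner products. By Hahn–Banach, a subspace of $G$ that is weak\* dense in $N$ is then norm dense in $G$.

A system $X$ over $A$ gives a W\*-system $\bar X=(X_n^{**})$ over $A^{**}$, and $\mathcal T^+(X)\subset H^\infty(\bar X)$ completely isometrically.

We identify vectors in $X_n$ with their multiplication operators, and call finite sums of these *polynomials*. Let $\Omega=1$ be the vacuum of a W\*-system. The Fourier coefficients, defined by $x\Omega=\sum_n\Phi_n(x)$, determine $x$ and satisfy
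$$\Phi_n(xy)=\sum_j\Phi_j(x)\Phi_{n-j}(y).$$
For $|z|<1$, the map $\gamma_z=\sum z^n\Phi_n$ is a completely contractive homomorphism, being a Poisson average of the gauge action. Both $\gamma_r(x)$, as $r\uparrow1$, and the Fejér means of $x$ converge to $x$. The convergence is in norm in a tensor algebra and weak\* in a Hardy algebra. In both cases the diagonal $\mathcal A\cap\mathcal A^*$ is the coefficient algebra.

Call a Hilbert space contraction $T$ *pointwise strict* if $1-TT^*$ is injective.

**Lemma 1.** *Let $g$ be a holomorphic contraction-valued function on the open unit disc. Suppose that some $g(z)$ is pointwise strict, or that $g(r)\to0$ weakly as $r\uparrow1$. Then every $g(z)$ is pointwise strict.*

*Proof.* Suppose $v=g(z_0)^*h$ and $\|v\|=\|h\|\ne0$. The function $\langle h,g(z)v\rangle$ attains its maximum modulus $\|h\|^2$ at $z_0$, so it is constant. This contradicts either hypothesis. ∎

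Let $\mathcal A=\mathcal T^+(X)$, and let $\kappa:\mathcal A^{**}\to H^\infty(\bar X)$ be the normal extension of the inclusion. A nondegenerate completely contractive representation $\pi$ of $\mathcal A$ on $H$ gives contractions [MS1, Lemma 3.5]
$$\tilde\pi_n:X_n\otimes_AH\to H,\qquad \zeta\otimes h\mapsto\pi(\zeta)h.$$
We call $\tilde\pi_1$ the *row* of $\pi$. The next proof uses Popescu's Poisson kernel [Po, Vi].

**Lemma 2.**

(a) *If the row of $\pi$ is pointwise strict, then the normal extension of $\pi$ vanishes on $\ker\kappa$.*

(b) *The map $\kappa$ is completely isometric on each $\sum_{n\le m}X_n^{**}$. It induces a complete isometry of $\mathcal A^{**}/\ker\kappa$ onto $H^\infty(\bar X)$.*

*Proof.* The operator $D=(1-\tilde\pi_1\tilde\pi_1^*)^{1/2}$ commutes with $\pi(A)$. Since multiplication is coisometric,
$$\tilde\pi_n(1\otimes D^2)\tilde\pi_n^*=\tilde\pi_n\tilde\pi_n^*-\tilde\pi_{n+1}\tilde\pi_{n+1}^*.$$
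Hence $C(\zeta\otimes h)=\pi(\zeta)Dh$ defines a contraction $\mathcal F(X)\otimes_AH\to H$, with $CC^*=1-\lim_n\tilde\pi_n\tilde\pi_n^*$. We have
$$C(\kappa(x)\otimes1)=\pi(x)C$$
for $x\in\mathcal A$, and by normality for $x\in\mathcal A^{**}$. The range of $C$ contains $DH$, which proves (a).

For the representation $\pi\gamma_r$, with $r<1$, the operator $C$ is a coisometry. As $\pi$ is arbitrary, $\|\gamma_r^{**}(x)\|\le\|\kappa(x)\|$ at all matrix levels. Letting $r\uparrow1$ proves the first claim of (b). For the second, lift the Fejér means of a matrix over $H^\infty(\bar X)$ and take a weak\* cluster point. ∎

**Lemma 3.** *Let $G$ be a Hilbert $A$-module, and let $G',G''$ be weak\* dense Hilbert $A$-submodules of a self-dual $A^{**}$-module $N$. Let $L=-K\Delta$, where $K:G^{**}\to N$ is unitary and $\Delta$ is positive and injective. If $LG\subset G'$ and $L^*G''\subset G$, then $KG=G'=G''$.*

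*Proof.* The range of $L$ is weak\* dense, so $[LG]=G'$ by (M2). Thus $\langle G',G''\rangle\subset[\langle G,L^*G''\rangle]\subset A$. So $[G'+G'']$ is a Hilbert $A$-module, and by (M2) it equals both $G'$ and $G''$.

Now $\Delta^2=L^*L$ preserves $G$, and hence so does $\Delta$. By (M2), $[\Delta G]=G$. Therefore $KG=[LG]=G'$. ∎

## 3. Möbius symmetries

Let $E$ be a W\*-correspondence over $M$. Write $\mathcal F(E)$ for the full Fock module, $T_\zeta$ for the creation operators, and $H^\infty(E)$ for the Hardy algebra.

Call $b\in E$ *admissible* if $ab=ba$ for all $a\in M$, $\|b\|\le1$, and $1-\langle b,b\rangle$ is injective. For such $b$, put
$$\beta=\langle b,b\rangle,\qquad d=(1-\beta)^{1/2},\qquad \Delta=\Delta_b=d(1-bb^*)^{1/2},\qquad k=\sum_{n\ge0}b^{\otimes n}d.$$
Here $bb^*\xi=b\langle b,\xi\rangle$, and in $\Delta$ the element $d$ acts on the left. The elements $\beta$ and $d$ are central. The operator $\Delta$ is a positive bimodule map, and $\Delta b=d^2b$. The vector $k$ commutes with $M$, and
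$$\langle k,k\rangle=1,\qquad T_\xi^*k=\langle\xi,b\rangle k\quad(\xi\in E).$$

For $r<1$ let $e_r=1_{[0,r]}(\beta)$, so that $e_r\uparrow1$. Call $\xi$ *local* if $\xi\in e_rE$ for some $r$. Local vectors are weak\* dense, and $\Delta\ge1-r$ on $e_rE$. Thus every $\Delta^{\otimes n}$ has weak\* dense range and is injective.

For $\|b\|<1$, the following construction goes back to [Vo, MS3]; compare [KR, Theorem 2.1].

**Lemma 4.** *There is a selfadjoint unitary bimodule map $V=V_b$ on $\mathcal F(E)$ with $V\Omega=k$, such that $\rho=\operatorname{Ad}V$ is an automorphism of $H^\infty(E)$ and $\rho(T_\xi)$ has Fourier series*
$$\langle b,\xi\rangle-\sum_{n\ge0}b^{\otimes n}\otimes\Delta\xi\qquad(\xi\in E).\tag{1}$$
*For local $\xi$ the series converges in operator norm.*

*Proof.* Let $\xi,\eta\in e_rE$. Put $t=T_{e_rb}$, $R=(1-t)^{-1}$, and
$$\theta(\xi)=\langle b,\xi\rangle-RT_{\Delta\xi}.$$
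This is the norm-convergent sum (1), and $\theta$ is a bimodule map on local vectors.

On $e_r\mathcal F(E)$ we have $1-t^*t=d^2$, and so $d^2R^*R=1+tR+R^*t^*$. Write $\xi'=(1-bb^*)^{1/2}\xi$. Then $T_{\Delta\xi}=dT_{\xi'}$ and $T_{\xi'}^*t=\langle\xi,b\rangle d$. It follows that
$$T_{\Delta\xi}^*R^*RT_{\Delta\eta}
=\langle\xi,\eta\rangle-\langle\xi,b\rangle\langle b,\eta\rangle
+\langle\xi,b\rangle RT_{\Delta\eta}+(RT_{\Delta\xi})^*\langle b,\eta\rangle.$$
Hence $\theta(\xi)^*\theta(\eta)=\langle\xi,\eta\rangle$. Also $R^*k=(1-e_r\beta)^{-1}k$, which gives $\theta(\xi)^*k=0$. Therefore
$$Va=ak,\qquad V(\xi_1\otimes\dots\otimes\xi_n)=\theta(\xi_1)\cdots\theta(\xi_n)k\quad(\xi_i\text{ local})$$
defines an isometric bimodule map with $VT_\xi=\theta(\xi)V$. Taking constant terms gives $V^*\Omega=k$. So $\langle\Omega,Vk\rangle=1$, and $Vk=\Omega$.

The operator $t'=\theta(e_rb)=e_r\beta-d^2Rt$ has norm less than $1$, and $Vt=t'V$. On $e_r\mathcal F(E)$ we have $1-t'=d^2R$. Hence
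$$(1-t')^{-1}\theta(\Delta\xi)=(1-t)\langle b,\xi\rangle-T_{(1-bb^*)\xi}=\langle b,\xi\rangle-T_\xi,$$
and so
$$V\theta(\xi)=\big(\langle b,\xi\rangle-(1-t')^{-1}\theta(\Delta\xi)\big)V=T_\xi V.$$
Thus $V^2$ fixes $\Omega$ and commutes with all local creation operators, so $V^2=1$. The remaining assertions follow by weak\* density. ∎

**Lemma 5 (rigidity).** *Let $P$ be a projection on $\mathcal F(E)$. If $P$ and $P'=VPV$ both preserve every $E^{\otimes n}$, then $P=P'$.*

*Proof.* For an elementary tensor $\xi=\xi_1\otimes\dots\otimes\xi_n$, with a chosen factorization, put
$$g_\xi=(T_{\xi_1}-\langle b,\xi_1\rangle)\cdots(T_{\xi_n}-\langle b,\xi_n\rangle)\Omega,$$
and let $D=\Delta^{\otimes n}$. The vector $g_\xi$ is supported in degrees $\le n$, with $n$-th component $\xi$. By (1), $Vg_\xi$ is supported in degrees $\ge n$, with $n$-th component $(-1)^n(D\xi)d$.

Therefore the identity $\langle g_\xi,PVg_\eta\rangle=\langle Vg_\xi,P'g_\eta\rangle$ reads
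$$\langle\xi,PD\eta\rangle d=d\langle D\xi,P'\eta\rangle.$$
Since $d$ is central and injective, $PD=DP'$ on $E^{\otimes n}$. Taking adjoints gives $DP=P'D$. So $P$ commutes with $D^2$, and hence with $D$. Thus $D(P-P')=0$, and $D$ is injective. ∎

## 4. Isometric isomorphisms

Let $\psi:\mathcal A\to\mathcal B$ be an isomorphism as in Theorem B. It restricts to a \*-isomorphism of the diagonals, so we may assume that $A=B$ and $\psi|_A=\mathrm{id}$.

In the C\*-case put $M=A^{**}$. Bounded module maps on the fibres are extended normally to the biduals, without change of notation. In the W\*-cases put $M=A$, $\bar X=X$ and $\bar Y=Y$.

Let $E=\bar X_1$. Let $P_n^X$ be the initial projection of the multiplication $E^{\otimes n}\to\bar X_n$, and let $P^X=\bigoplus P_n^X$. Identify $\mathcal F(\bar X)$ with $P^X\mathcal F(E)$. Compression gives a normal contractive homomorphism
$$q_X:H^\infty(E)\to H^\infty(\bar X),\qquad q_X(f)P^X=P^Xf.$$
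We use the same notation for $Y$. Finally, define contractive bimodule maps
$$L=\Phi_1\psi:\bar X_1\to\bar Y_1,\qquad L'=\Phi_1\psi^{-1}:\bar Y_1\to\bar X_1.$$

**Theorem 6.** *There are an admissible $b\in E$ and a unitary bimodule map $K:\bar X_1\to\bar Y_1$ such that, with $\Gamma=\bigoplus K^{\otimes n}$,*
$$L=-K\Delta_b,\qquad L'=L^*,\qquad \Gamma P^X=P^Y\Gamma,\qquad V_bP^X=P^XV_b.$$
*Moreover, $\psi$ is implemented by the restriction of $\Gamma V_b$ to $\mathcal F(\bar X)$.*

*Proof.* **Step 1: strictness.** By self-duality, $\Phi_0\psi(\xi)=\langle b,\xi\rangle$ on $X_1$, for some $b\in E$ of norm at most $1$. Left linearity shows that $b$ commutes with $M$.

Represent $M$ faithfully and normally on $H$. For $|z|<1$, the contractive module map $\Phi_0\psi^{-1}\gamma_z\psi:X_1\to A$ induces a contraction $g(z):E\otimes_MH\to H$. The function $g$ is holomorphic, and $g(0)g(0)^*=\langle b,b\rangle$. Since $\Phi_0$ vanishes on $X_1$, we have $g(r)\to0$ weakly. By Lemma 1, $b$ is admissible.

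Likewise $\Phi_0\psi^{-1}=\langle c,\cdot\rangle$ on $Y_1$, with $c$ admissible. We use the notation of Section 3 for $b$.

**Step 2: a Schwarz–Pick inequality.** Define $\partial$ on polynomials in $H^\infty(E)$ to be zero on $M$, and on $E^{\otimes n}$ to be the bounded bimodule map
$$\partial(\xi_1\otimes\dots\otimes\xi_n)=\sum_i\langle b,\xi_1\rangle\cdots\langle b,\xi_{i-1}\rangle\,\xi_i\,\langle b,\xi_{i+1}\rangle\cdots\langle b,\xi_n\rangle.$$
The product rule for Fourier coefficients gives
$$\Phi_1\psi q_X(f)=L\partial f,\qquad \Phi_1\rho(f)=-\Delta\partial f.\tag{2}$$
Consequently $\|L\partial f\|\le\|f\|$. In the C\*-case this is immediate when the coefficients of $f$ lie in the modules $X_1^{\otimes n}$. It extends to all polynomials by Goldstine's theorem and Lemma 2(b), applied to the system $(X_1^{\otimes n})$.

Let $\xi\in e_rE$, and let $f_j$ be the partial sums of (1). Then $\|f_j\|\to\|\xi\|$, $\rho(f_j)\to T_\xi$, and $\partial f_j\in e_rE$. By (2), $\partial f_j\to-\Delta^{-1}\xi$. Hence $\|L\Delta^{-1}\xi\|\le\|\xi\|$. So $L=-K\Delta$ for a contractive bimodule map $K$.

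**Step 3: $K$ is unitary.** For $\eta\in\bar Y_1$ and a polynomial $f$, (2) gives
$$\langle\eta,\Phi_1\psi q_X(f)\rangle=\langle K^*\eta,VfV\Omega\rangle=\langle VK^*\eta,fk\rangle.$$
Take $\zeta\in\ker P_n^X$ and $f=T_\zeta(1-T_b)$. Then $q_X(f)=0$ and $fk=\zeta d$. It follows that $VK^*\eta\perp\zeta$, so $VK^*\eta\in\mathcal F(\bar X)$. Hence
$$\langle\eta,\Phi_1\psi(x)\rangle=\langle VK^*\eta,\,xP^Xk\rangle\tag{3}$$
for polynomials $x\in\mathcal A$, and by continuity for all $x\in\mathcal A$.

The map $\Lambda:\eta\mapsto\psi^{-1}(\eta)P^Xk$ is a contractive right module map on $Y_1$, since $P^Xk$ commutes with $M$. By (3), $(VK^*)^*\Lambda=1$. Both factors are contractions, so
$$(\Lambda-VK^*)^*(\Lambda-VK^*)\le0.$$
Thus $\Lambda=VK^*$, and $K^*$ is an isometry. In particular,
$$\psi^{-1}(\eta)P^Xk=P^X\rho(T_{K^*\eta})k=q_X\rho(T_{K^*\eta})P^Xk.$$
The vector $P^Xk$ is separating for $H^\infty(\bar X)$. Indeed, if $\Phi_n(x)$ is the first nonzero coefficient of $x$, then $xP^Xk$ has $n$-th component $\Phi_n(x)d\neq0$. Therefore
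$$\psi^{-1}(\eta)=q_X\rho(T_{K^*\eta})\qquad(\eta\in Y_1).\tag{4}$$

Comparing with (1) gives $c=Kb$ and $L'=-\Delta K^*=L^*$. So $L'$ is injective, and by symmetry so is $L$. If $K\xi=0$, then $L\Delta^{-1}e_r\xi=0$ for all $r$, whence $\xi=0$. Thus $K$ is unitary.

**Step 4: the relations.** Since $c=Kb$, we have $K\Delta_b=\Delta_cK$ and $W:=\Gamma V_b=V_c\Gamma$. Hence $L'=-K^*\Delta_c$, so the unitary that Steps 2 and 3 attach to $\psi^{-1}$ is $K^*$. Formula (4) and its counterpart for $\psi$ become
$$\psi^{-1}q_Y(T_\eta)=q_X(W^*T_\eta W),\qquad \psi q_X(T_\xi)=q_Y(WT_\xi W^*).\tag{5}$$
By multiplicativity and continuity, (5) holds for $\eta\in Y_1^{\otimes n}$ and $\xi\in X_1^{\otimes n}$. In the W\*-cases, apply both sides to $\Omega$ and use (M1).

If such a $\xi$ lies in $\ker P^X$, then
$$P^YW\xi=q_Y(WT_\xi W^*)P^YW\Omega=0.$$
These vectors span a weak\* dense subspace of $\ker P^X$, so $W\ker P^X\subset\ker P^Y$. Symmetrically, $W^*\ker P^Y\subset\ker P^X$. Thus
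$$VP^XV=\Gamma^*P^Y\Gamma.$$
The right side preserves degrees, so by Lemma 5 both sides equal $P^X$. The last assertion of the theorem now follows from (5). ∎

**Proof of Theorem B.** An isomorphism of systems implements a completely isometric isomorphism of the algebras, which is normal on Hardy algebras.

Conversely, the map $\Gamma$ of Theorem 6 restricts to an isomorphism $\bar X\to\bar Y$. In the C\*-case we have $LX_1\subset Y_1$ and $L^*Y_1=L'Y_1\subset X_1$. Lemma 3 gives $KX_1=Y_1$. Since $X_n=[X_1^n]$, the map $\Gamma$ carries $X$ onto $Y$.

In all cases $\operatorname{Ad}V_b=\operatorname{Ad}\Gamma^*\circ\psi$ is an automorphism of $\mathcal A$. It is the Möbius automorphism of the statement. ∎

## 5. Morita equivalence

We use the following form of strong Morita equivalence [BMP, Chapters 3 and 5]. Equivalent algebras $\mathcal A,\mathcal B$ are, completely isometrically, the corners $p_1\mathcal Lp_1$ and $p_2\mathcal Lp_2$ of a linking operator algebra $\mathcal L$. Here $p_1,p_2$ are complementary multiplier projections, and each $p\in\{p_1,p_2\}$ satisfies:

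**(F)** There are finite contractive rows $x_\lambda$ over $\mathcal Lp$ and finite contractive columns $y_\lambda$ over $p\mathcal L$ such that $(x_\lambda y_\lambda)$ is an approximate identity of $\mathcal L$.

For weak\* Morita equivalence [BK, §§3–4], $\mathcal L$ is a unital dual operator algebra and $x_\lambda y_\lambda\to1$ weak\*. We call this condition (F\*).

In both settings $l=\lim_\lambda\lim_\mu x_\lambda(y_\lambda lx_\mu)y_\mu$ for all $l\in\mathcal L$. So a closed ideal, in the relevant topology, is determined by its $p$-corner. Also, the closed ideal generated by a closed ideal $I$ of $p\mathcal Lp$ has corner $I$.

### 5.1. Recognizing Hardy algebras

**Lemma 7.** *Suppose $p$ satisfies* (F) *in an operator algebra $Q$, or* (F\*) *in a unital dual operator algebra $Q$. If $pQp$ is a C\*-algebra, then so is $Q$.*

*Proof.* In the dual case, represent $Q$ as a unital weak\* closed algebra on $H$. For $h\in H$,
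$$\|x_\lambda^*h-y_\lambda h\|^2\le2\|h\|^2-2\operatorname{Re}\langle h,x_\lambda y_\lambda h\rangle\to0.$$
So $y_\lambda^*y_\lambda\to1$ and $x_\lambda x_\lambda^*\to1$ weakly. For $u\in Qp$ and $v\in pQ$, we get
$$u^*=\lim(y_\lambda u)^*y_\lambda\in Q,\qquad v^*=\lim x_\lambda(vx_\lambda)^*\in Q,$$
because $y_\lambda u$ and $vx_\lambda$ have entries in $pQp$. The products $uv$ span a weak\* dense subspace, so $Q$ is selfadjoint.

In the other case, let $C$ be a C\*-algebra generated by $Q$. The dual case shows that $Q^{**}\subset C^{**}$ is selfadjoint. Hence so is $Q=Q^{**}\cap C$. ∎

Suppose $p$ is a full multiplier projection of the coefficient algebra $D$ of a system $S$. Then $p\mathcal F(S)=\mathcal F(pSp)\otimes_{pDp}pD$, and therefore
$$p\,\mathcal T^+(S)\,p=\mathcal T^+(pSp)\tag{6}$$
completely isometrically. The same holds for Hardy algebras when $p$ has central support $1$.

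**Proposition 8.** *Let $\mathcal H$ be a unital dual operator algebra, and let $p\in\mathcal H$ be a projection satisfying* (F\*). *Suppose $p\mathcal Hp=H^\infty(Y)$ for a W\*-system $Y$. Then $p$ has central support $1$ in $\mathcal D=\mathcal H\cap\mathcal H^*$, and*
$$\mathcal H=H^\infty(\hat Y),\qquad \hat Y=\mathcal Dp\otimes Y\otimes p\mathcal D,$$
*where $u\otimes\eta\otimes v$ corresponds to $u\eta v$.*

*Proof.* Let $\mathcal J$ be the weak\* closed ideal of $\mathcal H$ generated by $\ker\Phi_0\subset H^\infty(Y)$. By Lemma 7, $Q=\mathcal H/\mathcal J$ is a von Neumann algebra. By (F\*), $p$ has central support $1$ in $Q$. Choose partial isometries $v_i\in Q$ with
$$\sum_i v_iv_i^*=1,\qquad s_i:=v_i^*v_i\in pQp=Y_0,\qquad v_0=p.$$
By weak\* compactness, $v_i$ and $v_i^*$ lift to contractions $u_i\in\mathcal Hs_i$ and $u_i'\in s_i\mathcal H$. Take $u_0=p$.

The contraction $w=u_i'u_i\in s_iH^\infty(Y)s_i$ has constant term $s_i$, and
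$$\sum_n\langle\Phi_n(w),\Phi_n(w)\rangle=\langle w\Omega,w\Omega\rangle\le s_i.$$
So $w=s_i$. Then $(u_i-u_i'^*)^*(u_i-u_i'^*)\le0$, which gives $u_i^*=u_i'$. Thus $u_i\in\mathcal D$.

Next we show that $\mathcal D\cap\mathcal J=0$. Let $e\in\mathcal J$ be a projection, and let $y\in p\mathcal H$ and $x\in\mathcal Hp$. For every $n$, the element $yex=ye^nx$ is an iterated weak\* limit of the products
$$(yex_{\lambda_1})(y_{\lambda_1}ex_{\lambda_2})\cdots(y_{\lambda_{n-1}}ex)$$
of $n$ matrices over $\ker\Phi_0$. So all its Fourier coefficients vanish. By (F\*), $e=0$.

The normal \*-homomorphism $\mathcal D\to Q$ is therefore injective, and $\sum u_iu_i^*=1$ in $\mathcal D$. So $l\mapsto(u_i^*lu_j)$ identifies $\mathcal H$ with the algebra of bounded matrices having entries in $s_iH^\infty(Y)s_j$. By (6), the same formula identifies $H^\infty(\hat Y)$ with this algebra. ∎

### 5.2. Proof of (2)⇒(1) in Theorem A

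Let $\mathcal L$ link $\mathcal A=\mathcal T^+(X)$ and $\mathcal B=\mathcal T^+(Y)$. Let $\mathcal N_X$ be the weak\* closed ideal of $\mathcal L^{**}$ generated by $\ker\kappa_X\subset\mathcal A^{**}$, and put $\mathcal H_X=\mathcal L^{**}/\mathcal N_X$.

By Lemma 2(b), $p_1\mathcal H_Xp_1=H^\infty(\bar X)$. By Proposition 8, $\mathcal H_X=H^\infty(\hat X)$. Write $\mathcal D_X$, $\Phi_n^X$ and $\gamma_z^X$ for its diagonal, Fourier coefficients and gauge maps. The canonical map $\mathcal L\to\mathcal H_X$ is injective on $\mathcal A$, hence injective by (F). We suppress it from the notation.

Let $J_X$ be the closed ideal of $\mathcal L$ generated by $\ker(\Phi_0|_{\mathcal A})$. Comparing corners shows that its weak\* closure is the kernel of $\Phi_0^X:\mathcal L^{**}\to\mathcal D_X$. Thus
$$D_X:=\Phi_0^X(\mathcal L)\cong\mathcal L/J_X,\qquad D_X^{**}=\mathcal D_X.$$
By Lemma 7, $D_X$ is a C\*-algebra. The C\*-algebras $A$ and $B$ map into the diagonal of $\mathcal H_X$, so they embed in $D_X$. Define $\mathcal N_Y,\mathcal H_Y,J_Y,D_Y$ and so on in the same way.

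**Step 1: $\mathcal N_X=\mathcal N_Y$.** Represent $p_2\mathcal D_Xp_2$ faithfully and normally on a Hilbert space $H$. Then $\tau=\Phi_0^X|_{\mathcal B}$ is a nondegenerate completely contractive representation of $\mathcal B$. Its normal extension is faithful on $B^{**}$, because $B\subset D_X$ and $\mathcal D_X=D_X^{**}$.

For $|z|<1$, Lemma 2 extends $\tau\gamma_z$ to a normal completely contractive representation $\tau_z$ of $H^\infty(\bar Y)$. Take $u_i,s_i\in\mathcal D_Y$ as in the proof of Proposition 8, and put
$$\sigma_z(l)=\big(\tau_z(u_i^*lu_j)\big)_{i,j}\qquad(l\in\mathcal H_Y).$$
This is a holomorphic family of unital completely contractive representations on $\bigoplus_i\tau(s_i)H$. They all restrict to the same faithful normal representation $\sigma$ of $\mathcal D_Y$, and $\sigma_0=\sigma\Phi_0^Y$.

Take $x_\lambda,y_\lambda$ as in (F) for $p_2$. For $\xi\in X_1$,
$$\|\sigma_r(\xi)\|\le\|\xi-x_\lambda y_\lambda\xi x_\lambda y_\lambda\|+\|\tau\gamma_r(y_\lambda\xi x_\lambda)\|.$$
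As $r\uparrow1$, the last term tends to $\|\tau(y_\lambda\xi x_\lambda)\|$. This is zero, since $\Phi_0^X$ is multiplicative on $\mathcal L$ and kills $\xi$. Taking $\lambda$ large, we get $\sigma_r(\xi)\to0$.

Restrict each representation of $\mathcal H_Y$ to $\mathcal A$, acting on the range of $p_1$. Since $A\subset\mathcal D_Y$, the rows of the $\sigma_z|_{\mathcal A}$ act between fixed Hilbert spaces. By Lemma 1, the row of $\sigma\Phi_0^Y|_{\mathcal A}$ is pointwise strict.

Now let $\pi$ be a normal unital completely isometric representation of $\mathcal H_Y$. Its restriction to $\mathcal D_Y$ is a direct summand of a multiple of $\sigma$. So the row of $\pi\gamma_0^Y|_{\mathcal A}=\pi\Phi_0^Y|_{\mathcal A}$ is pointwise strict. By Lemma 1 again, so is the row of $\pi\gamma_{1/2}^Y|_{\mathcal A}$.

By Lemma 2(a), $\pi\gamma^Y_{1/2}$ kills the image of $\ker\kappa_X$ in $\mathcal H_Y$. But $\pi\gamma^Y_{1/2}$ is injective. Hence $\mathcal N_X\subset\mathcal N_Y$, and equality follows by symmetry.

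**Step 2: the equivalence bimodule.** We now have one algebra $H^\infty(\hat X)=H^\infty(\hat Y)$, with diagonal $\mathcal D=D_X^{**}=D_Y^{**}$.

The subalgebra $A\subset p_1D_Yp_1$ is weak\* dense in $p_1\mathcal Dp_1$, which is the diagonal of $H^\infty(\bar X)$. Since $p_1\mathcal Dp_1=(p_1D_Yp_1)^{**}$, Hahn–Banach gives $p_1D_Yp_1=A$. Also $p_2D_Yp_2=B$, and both corners are full by (F). The same applies to $D_X$. Thus
$$Z=p_1D_Yp_2,\qquad Z'=p_1D_Xp_2$$
are $A$–$B$ equivalence bimodules, both weak\* dense in $p_1\mathcal Dp_2$.

**Step 3: descent.** Apply Theorem 6 to the identity map $H^\infty(\hat X)\to H^\infty(\hat Y)$. We obtain an isomorphism $\Gamma:\hat X\to\hat Y$ over $\mathcal D$, whose degree one part $K$ satisfies
$$L=\Phi_1^Y|_{\hat X_1}=-K\Delta,\qquad L^*=\Phi_1^X|_{\hat Y_1}.$$
All these maps are $\mathcal D$-bimodule maps, so they restrict to corners.

Let $\xi\in X_1$. By Step 2, $\Phi_0^Y(\xi)\in A$, and hence $\xi-\Phi_0^Y(\xi)\in J_Y$. This ideal is the closed span of the products $lwl'$ with $l,l'\in\mathcal L$, $w\in\mathcal B$ and $\Phi_0(w)=0$. For these,
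$$\Phi_1^Y(lwl')=\Phi_0^Y(l)\,\Phi_1(w)\,\Phi_0^Y(l')\in D_YY_1D_Y.$$
Therefore $LX_1\subset G':=[ZY_1Z^*]$. Symmetrically, $L^*Y_1\subset[Z'^*X_1Z']$. So $L^*$ maps $G'':=[Z'Y_1Z'^*]$ into $X_1$.

Both $G'$ and $G''$ are weak\* dense Hilbert $A$-submodules of $p_1\hat Y_1p_1$. Lemma 3 gives $KX_1=[ZY_1Z^*]$. Hence $\Gamma$ carries $X_n=[X_1^n]$ onto
$$[ZY_nZ^*]\cong Z\otimes_BY_n\otimes_BZ^*,$$
preserving products and inner products. So $X\cong Z\otimes Y\otimes Z^*$. ∎

### 5.3. The remaining implications

Assume (1). Let $D$ be the linking C\*-algebra of $Z$, and put $S=Dp_2\otimes Y\otimes p_2D$. By (6), the corners of $\mathcal T^+(S)$ are $\mathcal A$ and $\mathcal B$. They satisfy $\mathcal A=[Z\mathcal BZ^*]$ and $\mathcal B=[Z^*\mathcal AZ]$, where $Z$ is a ternary ring of operators. This is the definition of (3). Strong $\Delta$-equivalence implies strong Morita equivalence [El], so (3) implies (2).

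If $A$ and $B$ are $\sigma$-unital, then $p_1\otimes1$ and $p_2\otimes1$ are Murray–von Neumann equivalent in the multiplier algebra of $D\otimes\mathbb K$ [BGR]. So (1) implies (4). Conversely, $\mathcal T^+(X)\otimes\mathbb K=\mathcal T^+(X\otimes\mathbb K)$, and $X\otimes\mathbb K$ is Morita equivalent to $X$. So (4) implies (1) by Theorem B.

For Morita equivalent W\*-systems, $H^\infty(S)$ is a linking algebra for the two Hardy algebras. Conversely, let $\mathcal H$ be the linking algebra of a weak\* Morita equivalence between them. Proposition 8, applied to both corners, gives $\mathcal H=H^\infty(\hat X)=H^\infty(\hat Y)$. By Theorem 6, $\hat X\cong\hat Y$ over the common diagonal $\mathcal D$. Compressing by $p_1$ gives $X\cong Z\otimes Y\otimes Z^*$ with $Z=p_1\mathcal Dp_2$. This completes the proof of Theorem A. ∎
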